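# Maximizing the gradient of the torsion function: a short proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy, Ftouhi and Mariano proved that the maximal gradient of the torsion function has a maximizer among planar convex domains of given area or perimeter. They also proved that every maximizer has a $C^1$ boundary containing a segment. We give a short proof from two comparison lemmas. It uses no probability, no boundary Harnack principle, no convexity of level sets, and no theory of the gradient on a non-smooth boundary.

## 1. Introduction

A *convex domain* is a nonempty bounded open convex set $\Omega\subset\mathbb R^2=\mathbb C$. We write points as $z=(x,y)$. The torsion function $u_\Omega$ solves $-\Delta u_\Omega=1$ in $\Omega$, with $u_\Omega=0$ on $\partial\Omega$. Put
$$L(\Omega)=\sup_\Omega|\nabla u_\Omega| .$$

**Theorem.** *Let $G(\Omega)$ be either $|\Omega|^{1/2}$ or the perimeter $P(\Omega)$.*

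*(i) The ratio $L/G$ attains its maximum among convex domains.*

*(ii) Every maximizer has a $C^1$ boundary.*

*(iii) The boundary of every maximizer $\Omega$ contains a segment of length $2L(\Omega)/\pi$. The gradient of $u_\Omega$ extends continuously from $\Omega$ to the midpoint $p_0$ of this segment, and $|\nabla u_\Omega(p_0)|=L(\Omega)$.*

### Previous results

Hoskins and Steinerberger [3] computed the optimal shape numerically for the area constraint. Huang [4] proved partial results on corners and on points of zero curvature. I know of two proofs of the theorem.

Burdzy, Ftouhi and Mariano [1, Theorems 1.1 and 1.2] proved it first, without the explicit length. Their proof uses a uniform boundary Harnack principle and a new boundary Harnack principle for the torsion function. It also uses minimal fine limits, excursion laws, Brownian couplings, and Makar-Limanov's theorem that the superlevel sets of $u_\Omega$ are convex.

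Van den Berg, Bucur and Nahon [2] gave an analytic proof in every dimension. They obtained the radius $L/\pi$ for the flat part, as well as symmetry results that are not treated here. They first show that on any convex domain $u_\Omega$ is differentiable at every boundary point (see also [5]), and that $|\nabla u_\Omega|$ is upper semicontinuous on $\overline\Omega$. This takes gradient estimates at corners, convexity of the superlevel sets, and a blow-up argument with Liouville's theorem [2, §3]. That analysis supplies the boundary point of maximal gradient at which their flat part is centred. It also underlies their proof that $L$ is continuous in $\Omega$ [2, §4].

### What is new

The contribution is a proof that needs neither of these boundary theories. They are replaced by one elementary inequality, Lemma 1, which bounds $L$ by *values* of $u_\Omega$.

* Lemma 1 gives $|L(\Omega)-L(\Omega')|\le 2\|u_\Omega-u_{\Omega'}\|_\infty^{1/2}$, and existence follows. This is a quantitative form of [2, Theorem 2], which I have not found in the literature.
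* Lemma 1 is precise enough to produce the segment from a first-derivative test at *interior* points.
* We prove (iii) before (ii). As a result, the gradient is evaluated at only one boundary point, the midpoint of a segment, where Schwarz reflection applies.

Several ingredients are borrowed. Comparing a solution with its translates is the classical device of the Hilbert–Haar theory [7, Chapter 1]. Cutting off a corner is standard in convex shape optimization [10] and is used in [1]. The fact that maximality among convex subsets already forces a flat part is [2, Theorem 3], and [2] also works with domains cut by a hyperplane. I claim no novelty for the cuts themselves.

### Standard facts

We use only the following textbook facts; see [6, Chapter 2] and [8].

* **Maximum principle.** If $h$ is harmonic in a bounded open set and $\limsup h\le0$ at every boundary point, then $h\le 0$.
* **The torsion function.** It exists and is positive in $\Omega$. Extended by zero, it is continuous on $\mathbb R^2$. It increases with $\Omega$, and $u_{\lambda\Omega}(z)=\lambda^2u_\Omega(z/\lambda)$. In particular, $L/G$ is invariant under similarities.
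* **Reflection.** Let $h$ be bounded and harmonic in a half-disc of radius $r$, and let it vanish continuously on the flat side. Then $h$ extends harmonically to the disc, and $|\nabla h|\le 2\sup|h|/r$ at the centre.
* **Convex sets.** A bounded sequence of compact convex sets has a Hausdorff convergent subsequence (Blaschke). Area and perimeter are continuous under this convergence. A convex domain has a $C^1$ boundary if it has only one supporting line at each boundary point.

## 2. Two comparison lemmas

Fix a convex domain $\Omega$. Write $u=u_\Omega$, $L=L(\Omega)$, and
$$d(z)=\operatorname{dist}(z,\mathbb R^2\setminus\Omega),\qquad m(t)=\max\{u(z):d(z)\le t\}.$$

Given $p\in\Omega$, *coordinates adapted to $p$* have their origin at a boundary point nearest to $p$, with $p=(0,d(p))$. A supporting line at the origin must be tangent to the disc $B(p,d(p))\subset\Omega$. Hence $\Omega\subset\{y>0\}$, and so $d(x,y)\le y$ for $y\ge0$.

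**Lemma 1.** *Let $t>0$ and $A=m(t)/t+t/2$. In any coordinates in which $\Omega\subset\{y>0\}$,*
$$u(x,y)\le Ay-\tfrac12y^2\qquad\text{for }0\le y\le t. \tag{1}$$
*Moreover,*
$$L\le A=\frac{m(t)}t+\frac t2 . \tag{2}$$

*Proof.* The right side of (1) has Laplacian $-1$ and is nonnegative for $0\le y\le t$. On the line $y=t$ it equals $m(t)$, which is at least $u$ there. The maximum principle in $\Omega\cap\{y<t\}$ gives (1). Applying (1) in adapted coordinates, we get
$$u(p)\le A\,d(p)\qquad\text{whenever }d(p)\le t .$$

Let $e$ be a vector with $0<|e|\le t$. The function
$$g_e(z)=\frac{u(z+e)-u(z)}{|e|}$$
is harmonic in $U_e=\Omega\cap(\Omega-e)$. If $z\in\partial U_e$, then $z$ or $z+e$ lies outside $\Omega$. Thus $d(z+e)\le|e|$, and $g_e(z)\le u(z+e)/|e|\le A$. By the maximum principle, $g_e\le A$ in $U_e$. Letting $e\to0$ along each direction gives (2). ∎

In particular $L$ is finite. So $u$ is $L$-Lipschitz on $\mathbb R^2$, and $u\le Ld$. The choice $t=\sqrt{2\max u}$ in (2) recovers Payne's inequality (see [9, (6.12)]):
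$$L\le\sqrt{2\max u}. \tag{3}$$

**Corollary 2.** *Any two convex domains satisfy $|L(\Omega)-L(\Omega')|\le2\|u_\Omega-u_{\Omega'}\|_\infty^{1/2}$.*

*Proof.* Let $v=u_{\Omega'}$ and $\delta=\|u-v\|_\infty$. We may assume $\delta>0$. If $d(z)\le t$, choose $q\notin\Omega$ with $|z-q|\le t$. Then $v(q)\le\delta$, so
$$u(z)\le v(z)+\delta\le L(\Omega')\,t+2\delta .$$
By (2), $L\le L(\Omega')+2\delta/t+t/2$. Take $t=2\sqrt\delta$, and then exchange the two domains. ∎

Lemma 1 and Corollary 2 hold in every dimension, with the same proofs.

**Lemma 3.** *Let a line meet $\Omega$ in an open chord $I$, and let $\Omega'$ be one of the two components of $\Omega\setminus I$. Let $\theta(z)\in(0,\pi)$ be the angle under which $I$ is seen from $z\in\Omega'$. Then*
$$0\le u-u_{\Omega'}\le\frac{\theta}{\pi}\,\max_Iu\qquad\text{in }\Omega'.$$

*Proof.* The difference $u-u_{\Omega'}$ is harmonic in $\Omega'$ and continuous on its closure. It equals $u$ on $I$ and vanishes on the rest of $\partial\Omega'$, including the endpoints of $I$. The function $\theta$ is harmonic, being a difference of two arguments. It is positive and tends to $\pi$ at each point of $I$. Apply the maximum principle. ∎

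## 3. Proof of the theorem

### Existence: part (i)

Let $\Omega$ have diameter $1$. Let $\{0<y<w\}$ be the narrowest strip that contains $\Omega$ and is parallel to a given diameter. The closure of $\Omega$ contains two triangles, one on each side of that diameter, whose heights add up to $w$. Hence $w/2\le|\Omega|\le w\le1$.

The maximum principle gives $u\le y(w-y)/2\le w^2/8$. So (3) yields $L\le w/2\le|\Omega|$. Since $P(\Omega)\ge2\ge|\Omega|^{1/2}$, for either choice of $G$ we have
$$0<L(\Omega)/G(\Omega)\le|\Omega|^{1/2}\le1 .$$

Take a maximizing sequence $\Omega_n$ of diameter $1$ inside a fixed disc. By the last display, the areas $|\Omega_n|$ stay away from $0$. A subsequence of the closures therefore converges to the closure of a convex domain $\Omega$, and $G(\Omega_n)\to G(\Omega)$.

Put the origin in $\Omega$. For each $\lambda>1$ and all large $n$ we have $\lambda^{-1}\Omega\subset\Omega_n\subset\lambda\Omega$, so
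$$\lambda^{-2}u_\Omega(\lambda z)\le u_{\Omega_n}(z)\le\lambda^2u_\Omega(z/\lambda).$$
Thus $u_{\Omega_n}\to u_\Omega$ uniformly. By Corollary 2, $L(\Omega_n)\to L(\Omega)$, so $\Omega$ is a maximizer. ∎

### The segment: part (iii)

From now on $\Omega$ is any maximizer. Cutting along a chord decreases both area and perimeter. So each piece $\Omega'$ as in Lemma 3 satisfies
$$L(\Omega')\le \frac{G(\Omega')}{G(\Omega)}\,L\le L. \tag{4}$$

Let $s>0$, let $p$ be a maximum point of $u$ on $\{d\le s\}$, and put $t=d(p)$. Then $0<t\le s$ and $u(p)=m(t)$. Use coordinates adapted to $p$, so that $p=(0,t)$.

Cut $\Omega$ along the line $y=t$, and let $\Omega'=\Omega\cap\{y>t\}$. The chord is $I=(-a,b)\times\{t\}$ with $a,b>0$. Since $d\le t$ on $I$, we have $\max_Iu=m(t)$.

We bound $u$ on both sides of $p$. Let $h>0$ be small. Below $p$, (1) gives
$$u(0,t-h)\le m(t)-(A-t)h-\tfrac12h^2 .$$
Above $p$, (4) gives $u_{\Omega'}(0,t+h)\le Lh$, so Lemma 3 gives
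$$u(0,t+h)\le m(t)+Lh-\frac{m(t)}\pi\Big(\arctan\frac ha+\arctan\frac hb\Big).$$
Subtract $u(p)=m(t)$ from both inequalities, divide by $h$, and let $h\to0$. Since $A\ge L$ by (2), we obtain
$$L-t\ \le\ \partial_yu(p)\ \le\ L-\frac{m(t)}\pi\Big(\frac1a+\frac1b\Big). \tag{5}$$
Comparing the two ends of (5), and using (2) again,
$$\min(a,b)\ge\frac{m(t)}{\pi t}\ge\frac{L-t/2}{\pi}.$$

Now let $s\to0$ along a sequence for which $p$ converges to a point $p_0$ and the direction of $I$ converges. The chords lie in $\Omega$, and $d\le s$ on them. Hence $\partial\Omega$ contains a segment of length $2L/\pi$ with midpoint $p_0$. By (5), $|\nabla u(p)|\to L$.

Choose coordinates in which this segment lies on $\{y=0\}$ and $\Omega\subset\{y>0\}$. By convexity, $\Omega$ contains a half-disc
$$D=B(p_0,r)\cap\{y>0\}.$$
The function $u+y^2/2$ is harmonic in $D$ and vanishes on the flat side. By reflection, $\nabla u$ extends continuously to $p_0$. Therefore $|\nabla u(p_0)|=L$. ∎

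### No corners: part (ii)

Suppose that some boundary point has two supporting lines. Choose new coordinates with this point as the origin and
$$\Omega\subset\{|\arg z|<\gamma\},\qquad\gamma<\pi/2 .$$
The supporting line at $p_0$ is unique, so $p_0\ne0$. Shrink the half-disc $D$ so that $0\notin\overline D$. Then $\overline D\subset\{x>0\}$.

Fix $\beta\in(1,2)$ with $\beta\gamma<\pi/2$. On $\overline\Omega$ we have $\operatorname{Re}z^\beta\ge|z|^\beta\cos\beta\gamma$. So for large $C$ the function $C\operatorname{Re}z^\beta-x^2/2$ is nonnegative on $\overline\Omega$. Its Laplacian is $-1$, so it dominates $u$. Hence
$$u(z)\le C|z|^\beta. \tag{6}$$

For small $\varepsilon>0$, cut along $x=\varepsilon$ and put $\Omega_\varepsilon=\Omega\cap\{x>\varepsilon\}$. This domain contains $D$.

*The cut lowers $L$ by at most $O(\varepsilon^{1+\beta})$.* The chord lies in $\{|z|\le\varepsilon/\cos\gamma\}$. It is therefore seen from $D$ under an angle $O(\varepsilon)$, uniformly, and $u=O(\varepsilon^\beta)$ on it by (6). Lemma 3 gives $u-u_{\Omega_\varepsilon}=O(\varepsilon^{1+\beta})$ uniformly in $D$. This difference is harmonic in $D$ and vanishes on the flat side. By reflection, its gradient at $p_0$ is $O(\varepsilon^{1+\beta})$. Since $|\nabla u(p_0)|=L$,
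$$L(\Omega_\varepsilon)\ge L-O(\varepsilon^{1+\beta}). \tag{7}$$

*The cut lowers $G$ by at least a constant times $\varepsilon^2$.* Let $R$ be the diameter of $\Omega$. The removed part contains $(\varepsilon/R)\Omega$, so
$$|\Omega_\varepsilon|\le(1-\varepsilon^2/R^2)\,|\Omega| .$$
For the perimeter, let $z_1,z_2$ be the endpoints of the chord. The removed arc passes through $0$, so its length is at least $|z_1|+|z_2|\ge2\varepsilon$. The chord is vertical and lies in the sector, so its length is at most $(|z_1|+|z_2|)\sin\gamma$. Therefore
$$P(\Omega_\varepsilon)\le P(\Omega)-2\varepsilon(1-\sin\gamma).$$

In either case (4) gives $L(\Omega_\varepsilon)\le L-c\varepsilon^2$ for some $c>0$ and all small $\varepsilon$. This contradicts (7), because $1+\beta>2$. So every boundary point has a unique supporting line, and $\partial\Omega$ is $C^1$. ∎

This completes the proof of the theorem for both constraints.

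## 4. Complement: every point of maximal gradient lies inside a segment

The statements [1, Theorem 8.1] and [2, Theorem 3] place a segment around *every* boundary point of maximal gradient. The theorem does not need this refinement, but the same method gives it.

**Proposition 4.** *Let $\Omega$ be a maximizer, and let $z_0\in\partial\Omega$ satisfy $\limsup_{\Omega\ni z\to z_0}|\nabla u(z)|=L$. Then $z_0$ is the midpoint of a segment in $\partial\Omega$.*

*Proof.* We first localize Lemma 1 to show that there are points $p\in\Omega$ arbitrarily close to $z_0$ with
$$u(p)>L\,d(p)-d(p)^2. \tag{8}$$
Suppose instead that $u\le Ld-d^2$ in $B(z_0,4r)$, where $0<r<L/2$. Put $L_1=L-r/3$.

Take $p\in\Omega\cap B(z_0,r)$ and use adapted coordinates. The rectangle $Q=[-r,r]\times[0,r]$ contains $p$ and lies in $B(z_0,4r)$. On $Q$ we have $d\le y<L/2$, so $u\le Ly-y^2$. The polynomial
$$\varphi=L_1y-\frac{y^2}2+\frac{3x^2y-y^3}{6r}$$
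has Laplacian $-1$. It satisfies $\varphi\ge(L-r)y\ge0$ on $Q$, and $\varphi\ge Ly-y^2/2$ on the sides $|x|=r$. Thus $\varphi\ge u$ on the boundary of $\Omega\cap Q$, and hence inside. Evaluating at $p$ shows that $u\le L_1d$ in $B(z_0,r)$.

Now take coordinates with $z_0=0$ and $\Omega\subset\{x>0\}$. Let $g_e$ and $U_e$ be as in Lemma 1, with $|e|<r/2$. On $\partial U_e$ we have $g_e\le L$ everywhere, and $g_e\le L_1$ where $|z|<r/2$. Also $\operatorname{Re}\sqrt{rz}\ge\sqrt{r|z|/2}$ for $x\ge0$. It follows that
$$g_e(z)\le L_1+\operatorname{Re}\sqrt{rz}$$
on $\partial U_e$, and hence in $U_e$. Letting $e\to0$ gives $|\nabla u(z)|\le L_1+\sqrt{r|z|}$. This contradicts the hypothesis on $z_0$, so points satisfying (8) exist.

For such a point $p$, write $d(p)=2t$ and use adapted coordinates. Cut along $y=t$, with chord $(-a,b)\times\{t\}$ and upper piece $\Omega'$. We have $u\le Lt$ on the chord, and $u_{\Omega'}(p)\le Lt$ by (4). Lemma 3 and (8) give
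$$2Lt-4t^2<u(p)\le2Lt-\frac{Lt}\pi\Big(\arctan\frac ta+\arctan\frac tb\Big).$$
For small $t$ this yields $\min(a,b)\ge t\cot(4\pi t/L)$, and the right side tends to $L/(4\pi)$. Letting $p\to z_0$ as in the proof of (iii), we obtain a segment in $\partial\Omega$ centred at $z_0$. ∎
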